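# Maximal independent sets in Borel graphs and the axiom of determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract**

We exhibit a closed graph $G$ on the Cantor space such that, in $ZF$, the axiom of determinacy is equivalent to "$G$ has no maximal independent set". If all sets of reals have the Baire property, then every $\Pi^2_1$ sentence has an equivalent of this form. We also exhibit a hyperfinite $3$-regular Borel forest which has no projective $3$-coloring iff projective determinacy holds, and has no $3$-coloring in $L(\mathbb R)$ iff $L(\mathbb R)\models AD$.

## Introduction

Many sets of reals that are usually obtained from the axiom of choice are maximal independent sets in Borel graphs. Vitali sets, maximal almost disjoint (MAD) families and maximal eventually different (MED) families are examples; see [Schr] for a survey. For a Borel graph $G$, write $\psi(G)$ for the assertion that $G$ has no maximal independent set. Horowitz and Shelah showed that, over $ZF+DC$, this assertion is refutable in the case of MED families [HwSh:1089] and equiconsistent with $ZFC$ in the case of MAD families [HwSh:1090]. They then found a third behaviour:

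**Theorem [HwSh:1093]:** For some Borel graph $G$, the theory $ZF+DC+\psi(G)$ has the consistency strength of an inaccessible cardinal.

They asked for a classification of Borel graphs by the strength of $\psi(G)$. We address this by describing the statements $\psi(G)$ up to provable equivalence. Each of them is $\Pi^2_1$, that is, of the form $(\forall A\subseteq 2^\omega)\,\varphi(A)$ where $\varphi$ is a formula of second order arithmetic with a predicate for $A$. Our first result is a converse. Let $Q$ be the graph on $2^\omega$ joining two points when they differ in exactly one coordinate.

**Theorem A:** For every $\Pi^2_1$ sentence $\theta$ there is a closed graph $G$ on the Cantor space such that $ZF\vdash\psi(G)\leftrightarrow(\theta\wedge\psi(Q))$. In particular, there is a closed graph $G$ such that $ZF\vdash\psi(G)\leftrightarrow AD$.

The statement $\psi(Q)$ holds when all sets of reals have the Baire property, and this requires no large cardinals [Sh:176]. Over that base theory, the statements $\psi(G)$ are therefore exactly the $\Pi^2_1$ sentences. Classifying Borel graphs by strength is then the same problem as classifying all $\Pi^2_1$ sentences by strength.

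The graphs of Theorem A have vertices of uncountable degree, while Borel combinatorics is mostly concerned with locally countable and bounded degree graphs. Determinacy entered that subject through the following result.

**Theorem [Mar]:** Some $3$-regular Borel forest has no Borel $3$-coloring.

The forest can be chosen hyperfinite [CJM+]. Having a Borel $3$-coloring is a $\mathbf\Sigma^1_2$-complete property [TV], even for $3$-regular forests [BCG+]. Projective colorings are studied in [RS]. Marks's method uses determinacy to rule out colorings. We show that the non-existence of a coloring for one forest gives the determinacy back.

**Theorem B ($ZF+DC$):** There are hyperfinite Borel forests $F$ and $T$, with $T$ $3$-regular, such that:

a. Projective determinacy ($PD$) holds iff $F$ has no projective maximal independent set, iff $T$ has no projective $3$-coloring.

b. $L(\mathbb R)\models AD$ iff $F$ has no maximal independent set in $L(\mathbb R)$, iff $T$ has no $3$-coloring in $L(\mathbb R)$.

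So $ZF+DC+$"$T$ is not $3$-colorable" has the strength of infinitely many Woodin cardinals. The degrees are optimal: by [KST], a locally finite Borel graph has a Borel maximal independent set, and a Borel graph of degree at most $d$ has a Borel $(d+1)$-coloring. We also prove that under $AD+V=L(\mathbb R)$, $3$-colorability of such forests is $\mathbf\Sigma^2_1$-complete (Theorem 14). Finally, for a locally countable $G$, a consistent $\psi(G)$ never implies full $AD$ (Theorem 15).

Several ingredients are borrowed. Our codings are infinite versions of textbook reductions of satisfiability, such as the reduction to $3$-coloring (see [GJS]). The forest $F(H)$ below is modelled on the graph $\mathbb G_0$ of [KST] and its edge-labelled variant in [BCG+]. The passage from $F(H)$ to $T(H)$ is the homomorphism graph construction of [BCG+], and the games used to analyze it are their version of the games of [Mar]. Clause (b) of Theorem B relies on a theorem of Kechris and Woodin [KW].

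## The main result

Reals are elements of $2^\omega$. Countable products and disjoint unions of copies of $2^\omega$ and $\omega$ are coded by reals in a recursive way. A graph is *closed* if the union of its edge relation with the diagonal is closed. Colorings are proper. We pass freely between games on $\omega$ and games on $\{0,1\}$; the usual translation preserves all the classes of payoff sets considered here.

**Definition 1:** a. A *system* $S$ consists of a set $X$ of *variables*, a set $C$ of *clauses* and a relation $R\subseteq C\times(X\times2)$. The elements of $X\times 2$ are *literals*, the literals $(\xi,0)$ and $(\xi,1)$ are *opposite*, and the section $R_c$ is the set of literals of the clause $c$. We also write $+\xi$ for $(\xi,1)$ and $-\xi$ for $(\xi,0)$.

b. A *solution* of $S$ is a function $a:X\to2$ such that every clause has a literal of the form $(\xi,a(\xi))$.

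c. $S$ is *closed* if $X$ is a copy of the Cantor space, $C$ is a closed set of reals and $R$ is closed.

d. Given a graph $H$ on a set $V$, the graph $G(S,H)$ has vertex set $(X\times2)\sqcup(C\times V)$ and the following edges:

1. Opposite literals are adjacent.
2. $(c,u)$ and $(c,v)$ are adjacent when $u$ and $v$ are adjacent in $H$.
3. $(c,u)$ is adjacent to every literal of $c$.

If $S$ is closed, then $G(S,Q)$ is a closed graph. Its vertex set is a nonempty perfect set of reals, so we may regard it as a graph on the Cantor space.

**Claim 2 ($ZF$):** No maximal independent set of $Q$ has the Baire property. Assuming $DC$, none is Lebesgue measurable, and none exists if all sets are Ramsey.

**Proof:** Let $\pi_n$ be the map that flips the $n$th coordinate. If $I$ is a maximal independent set, then the independent sets $I$ and $\pi_n[I]$ $(n<\omega)$ cover $2^\omega$. A nonmeager set with the Baire property meets its image under $\pi_n$ for all large $n$, and so does a measurable set of positive measure. Thus $I$ would be meager (respectively null), as would its translates, which is impossible.

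If all sets are Ramsey, then all sets are completely Ramsey. An independent set contains no Ellentuck neighborhood, so it is then Ramsey null. The Ramsey null sets form a proper $\sigma$-ideal, and we get the same contradiction. $\square$

**Theorem 3:** a. For every $\Pi^2_1$ sentence $\theta$ and Borel graph $H$ there is a Borel graph $G$ such that $ZF\vdash\psi(G)\leftrightarrow(\theta\wedge\psi(H))$. For $H=Q$, the graph $G$ is a closed graph on the Cantor space.

b. There is a closed graph $G_{AD}$ on the Cantor space such that $ZF\vdash\psi(G_{AD})\leftrightarrow AD$.

We derive the theorem from two claims.

**Claim 4 ($ZF$):** $G(S,H)$ has a maximal independent set iff $S$ has a solution or $H$ has a maximal independent set.

**Claim 5:** For every formula $\chi(A)$ of second order arithmetic with a predicate for $A\subseteq2^\omega$, there is a closed system $S_\chi$ such that $ZF$ proves: $S_\chi$ has a solution iff $\exists A\,\chi(A)$.

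**Proof of claim 4:** If $a$ is a solution, then $\{(\xi,a(\xi)):\xi\in X\}$ is a maximal independent set. If $J$ is a maximal independent set of $H$, let $C'$ be the set of clauses with no literal in $X\times\{0\}$. Then $(X\times\{0\})\cup(C'\times J)$ is a maximal independent set.

Conversely, let $I$ be a maximal independent set of $G(S,H)$.

**Case I:** Some clause $c$ has no literal in $I$. Then every neighbor in $I$ of a vertex $(c,u)$ lies in $\{c\}\times V$. Hence $\{u:(c,u)\in I\}$ is a maximal independent set of $H$.

**Case II:** Every clause has a literal in $I$. Put $a(\xi)=1$ iff $(\xi,1)\in I$. As $I$ contains no two opposite literals, $a$ is a solution. $\square$

**Proof of claim 5:** We first rewrite $\chi$ as a first order sentence about a structure with universe $2^\omega$, the predicate $A$, and finitely many closed relations. Represent the number $n$ by the real whose only $1$ is at $n$. The set of these reals is definable from the closed predicates "$x$ has at most one $1$" and "$x$ has no $1$". On such reals, addition is expressed by the closed relation
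$$\forall i,j,k\ \big(x(i)=y(j)=z(k)=1\to i+j=k\big),$$
and multiplication is similar. Membership of a number $x$ in a real $y$ is expressed by $\forall i\,(x(i)=1\to y(i)=1)$. Equality is closed as well.

We may assume that the rewritten $\chi$ uses only $\neg,\vee,\exists$ and the symbols $x_0,\dots,x_{k-1}$. The variables of $S_\chi$ are $[y]$ for $y\in2^\omega$, and $[\eta,\bar x]$ for $\eta$ a subformula of $\chi$ and $\bar x\in(2^\omega)^k$. Let $\bar x(i/y)$ be $\bar x$ with its $i$th entry replaced by $y$. For every $\bar x$ we have the following clauses.

1. If $\eta$ is $A(x_i)$: $\{-[\eta,\bar x],+[x_i]\}$ and $\{+[\eta,\bar x],-[x_i]\}$.
2. If $\eta$ is any other atomic formula: a clause which contains $-[\eta,\bar x]$, and also contains $+[\eta,\bar x]$ in case $\bar x$ satisfies $\eta$. For those $\bar x$ that satisfy $\eta$, we add the clause $\{+[\eta,\bar x]\}$.
3. If $\eta$ is $\neg\eta'$: $\{-[\eta,\bar x],-[\eta',\bar x]\}$ and $\{+[\eta,\bar x],+[\eta',\bar x]\}$.
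4. If $\eta$ is $\eta_0\vee\eta_1$: $\{-[\eta,\bar x],+[\eta_0,\bar x],+[\eta_1,\bar x]\}$, and $\{+[\eta,\bar x],-[\eta_j,\bar x]\}$ for $j<2$.
5. If $\eta$ is $\exists x_i\,\eta'$: for each $y$, the clause $\{+[\eta,\bar x],-[\eta',\bar x(i/y)]\}$.
6. If $\eta$ is $\exists x_i\,\eta'$: the clause $\{-[\eta,\bar x]\}\cup\{+[\eta',\bar x(i/y)]:y\in2^\omega\}$.
7. The clause $\{+[\chi,\bar x]\}$.

The clauses are indexed by a finite disjoint union of closed subsets of powers of $2^\omega$, and the relation between a clause and its literals is closed. So $S_\chi$ is a closed system.

Given a solution $a$, let $A=\{y:a([y])=1\}$. By induction on $\eta$, the value $a([\eta,\bar x])$ is the truth value of $\eta$ at $\bar x$. Hence $\chi(A)$ holds by (7). Conversely, if $\chi(A)$ holds, then the characteristic function of $A$ and the truth values of the subformulas form a solution. $\square$

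**Proof of theorem 3:** a. Write $\neg\theta$ as $\exists A\,\chi(A)$ and let $G=G(S_\chi,H)$.

b. $AD$ is $\Pi^2_1$, and it implies $\psi(Q)$ by claim 2, so (a) applies. There is also a direct description. Let the variables of $S$ be the plays $z\in2^\omega$, and let the clauses be the strategies of the two players. The literals of a strategy for I are $-z$ for the plays $z$ that follow it. The literals of a strategy for II are $+z$ for the plays $z$ that follow it. Then $S$ is closed, and its solutions are the characteristic functions of the nondetermined sets. Take $G_{AD}=G(S,Q)$. $\square$

By claim 2, over $ZF+DC$ each of the statements "all sets have the Baire property", "all sets are Lebesgue measurable" and "all sets are Ramsey" is equivalent to $\psi(G)$ for some closed graph $G$. The same holds for any $\Pi^2_1$ strengthening of one of them. All these graphs occur inside the two motivating examples.

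**Corollary 6 ($ZF$):** Let $G$ be a closed graph on $2^\omega$. There are compact families $\mathcal A\subseteq[\omega]^\omega$ and $\mathcal E\subseteq\omega^\omega$ such that $G$ is isomorphic both to the graph of infinite intersection on $\mathcal A$ and to the graph of infinite agreement on $\mathcal E$. In particular, for a suitable compact $\mathcal A$, $AD$ holds iff $\mathcal A$ has no maximal almost disjoint subfamily. The same is true for eventually different subfamilies of a suitable compact $\mathcal E$.

**Proof:** Identify $\omega$ with the set of all $\{s,t\}$ where $s,t$ are finite binary sequences of the same length, possibly equal. Let $A_x$ consist of those $\{x{\restriction}n,t\}$ for which $[x{\restriction}n]\times[t]$ contains an edge or meets the diagonal. Then $A_x$ is infinite, and $x\mapsto A_x$ is continuous and injective. If $x{\restriction}n\ne y{\restriction}n$, the only possible element of $A_x\cap A_y$ of length $n$ is $\{x{\restriction}n,y{\restriction}n\}$. As $G$ is closed, for $x\ne y$ the set $A_x\cap A_y$ is infinite iff $x$ and $y$ are adjacent.

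For $\mathcal E$, let $f_x(\{s,t\})$ be $0$ if $\{s,t\}\in A_x$, and a positive integer coding $x{\restriction}|s|$ otherwise. For $x\neq y$, the set on which $f_x$ and $f_y$ agree differs finitely from $A_x\cap A_y$. $\square$

## Hyperfinite forests

From now on we work in $ZF+DC$. A Borel graph is *hyperfinite* if its connectedness relation is an increasing union of Borel equivalence relations with finite classes. Such a graph is locally countable.

A set is *projective in* $Z$ if it is definable in second order arithmetic from real parameters and a predicate for $Z$. Let $Det(Z)$ say that all games with payoff projective in $Z$ are determined. We use two standard consequences of $Det(Z)$ (see [Mo]). Every set projective in $Z$ has the Baire property. Every set of Turing degrees projective in $Z$ contains a cone or is disjoint from a cone (Martin). Recall also that the intersection of countably many cones contains a cone.

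**Definition 7:** A *countable-clause system* is a Borel set $C\subseteq(2^\omega\times2)^\omega$. It is regarded as the system whose variables are the reals and in which the literals of a clause $c\in C$ are $c(0),c(1),\dots$. Finite clauses are listed with repetitions.

**Definition 8:** Fix a recursive sequence $(k_n,i_n,s_n,t_n)_{n<\omega}$ with $k_n<\omega$, $i_n<3$ and $s_n,t_n\in2^n$, with the following property. For all $k<\omega$, $i<3$ and $s,t\in2^{<\omega}$ there is $n$ such that $(k_n,i_n)=(k,i)$, $s\subseteq s_n$ and $t\subseteq t_n$.

Let $Y$ be the set of reals $y$ such that, for every $y'$ differing finitely from $y$ and every $(k,i)$, there is $n$ with $(k_n,i_n)=(k,i)$ and $s_n{}^\frown0\subseteq y'$. This is a dense $G_\delta$ set, closed under finite changes.

Let $H$ be a Borel graph on a Borel set of reals $V$. In this definition $H$ may have loops.

a. The vertices of $H^*$ are the pairs $(v,x)$ with $v\in V$ and $v\le_Tx$. The pairs $(v,x)$ and $(v',x')$, possibly equal, are adjacent iff $v,v'$ are adjacent in $H$ and $x\equiv_Tx'$.

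b. If $k$ codes a pair $(e,e')$ of Turing programs, let $g_k(u)=u'$ mean that $u,u'$ are adjacent in $H^*$, that $e$ computes $u'$ from $u$, and that $e'$ computes $u$ from $u'$. Each $g_k$ is a partial Borel injection. Adjacent vertices of $H^*$ are Turing equivalent, so the neighbors of $u$ are exactly the values $g_k(u)$.

c. The vertices of $F(H)$ are the pairs $(u,y)$ with $u$ a vertex of $H^*$ and $y\in Y$. Such a pair lies *over* $u$, and also over $v$ if $u=(v,x)$. For each $n$ we join the vertices
$$(u,\ s_n{}^\frown0^\frown z)\quad\text{and}\quad(g_{k_n}(u),\ t_n{}^\frown1^\frown z),$$
whenever $u\in\operatorname{dom}g_{k_n}$ and the second coordinates are in $Y$. This edge has *level* $n$ and *label* $i_n$. The level is well defined, since it is the last place at which the second coordinates differ. In particular $F(H)$ has no loops.

d. Let $\Gamma=\langle\gamma_0,\gamma_1,\gamma_2\mid\gamma_0^2=\gamma_1^2=\gamma_2^2=1\rangle$. The vertices of $T(H)$ are the maps $h$ from $\Gamma$ to the vertices of $F(H)$ such that, for all $w\in\Gamma$ and $i<3$, the vertices $h(w)$ and $h(w\gamma_i)$ are joined by an edge with label $i$. The group acts on these maps by $(w\cdot h)(w')=h(w^{-1}w')$. We join $h$ to $\gamma_i\cdot h$ for $i<3$.

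The maps $h\mapsto h(1)$, $(u,y)\mapsto u$ and $(v,x)\mapsto v$ are Borel homomorphisms
$$T(H)\to F(H)\to H^*\to H.$$

**Theorem 9:** With every countable-clause system $C$ one can associate hyperfinite Borel forests $F_C$ and $T_C$, with $T_C$ $3$-regular, such that:

a. If $a$ is a solution of $C$, then $F_C$ has a maximal independent set and $T_C$ has a $3$-coloring, both projective in $a$.

b. If $Z$ is a maximal independent set of $F_C$ or a $3$-coloring of $T_C$, and $Det(Z)$ holds, then $C$ has a solution projective in $Z$.

c. The construction is uniform. A Borel family of systems yields Borel families of graphs. In each of the two cases of (b), the solution is defined from $Z$ and $C$ by a fixed formula of second order arithmetic.

The proof rests on the next three claims.

**Claim 10:** Let $H$ be as in definition 8.

a. $F(H)$ and $T(H)$ are hyperfinite forests, and $T(H)$ is $3$-regular.

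b. If $u,u'$ are adjacent in $H^*$ and $i<3$, then every vertex over $u$ is joined to some vertex over $u'$ by an edge with label $i$.

c. Suppose that $u,u'$ are adjacent in $H^*$ (possibly $u=u'$), that $i<3$, and that $D,D'\subseteq Y$ are nonmeager sets with the Baire property. Then an edge with label $i$ joins $\{u\}\times D$ to $\{u'\}\times D'$.

**Claim 11:** Suppose that $H$ has no loops, $f$ is a $3$-coloring of $T(H)$ and $Det(f)$ holds. Then $H$ has a $3$-coloring projective in $f$.

**Claim 12:** For every countable-clause system $C$ there is a Borel graph $K_C$ without loops such that:

a. Every solution $a$ of $C$ yields a $3$-coloring of $K_C$ projective in $a$.

b. Every $3$-coloring $f$ of $K_C$ for which $Det(f)$ holds yields a solution of $C$ projective in $f$.

**Proof of claim 10:** a. Let $B$ be the graph on $2^\omega$ whose edges of level $n$ join $s_n{}^\frown0^\frown z$ to $t_n{}^\frown1^\frown z$. Suppose that $B$ has a cycle, and let $n$ be the largest level on it. All points of the cycle have the same tail $z$ beyond coordinate $n$, so exactly one of its edges has level $n$. Then coordinate $n$ changes exactly once around the cycle, which is absurd. So $B$ is a forest.

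A vertex $(u,y)$ of $F(H)$ lies on at most one edge of each level $n$. Indeed, $y(n)$ determines which end of the edge it is, and $g_{k_n}$ is injective. The projection $(u,y)\mapsto y$ preserves levels, so it sends non-backtracking walks in $F(H)$ to non-backtracking walks in $B$. In a forest, such a walk of positive length has distinct endpoints. Hence $F(H)$ is a forest, and the projection is injective on each of its components.

Let $h$ be a vertex of $T(H)$. A non-backtracking walk in the Cayley tree of $\Gamma$ is sent by $h$ to a walk whose consecutive edges have different labels, and which therefore does not backtrack. So $h$ is injective. As $(w\cdot h)(1)=h(w^{-1})$, the action of $\Gamma$ is free and $h\mapsto h(1)$ is injective on each orbit. In particular $T(H)$ is a $3$-regular forest.

Each of the two graphs now has a Borel map to $2^\omega$ which is injective on components and sends connected vertices to eventually equal reals. Call two vertices $m$-equivalent if they are connected and their images agree from coordinate $m$ on. These Borel equivalence relations have classes of size at most $2^m$, and they increase to the connectedness relation.

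b. Choose $k$ with $g_k(u)=u'$ and apply the definition of $Y$ to $(k,i)$.

c. Choose $s,t$ such that $D$ is comeager in $[s]$ and $D'$ is comeager in $[t]$. Choose $n$ with $g_{k_n}(u)=u'$, $i_n=i$, $s\subseteq s_n$ and $t\subseteq t_n$. For comeager many $z$ we have both $s_n{}^\frown0^\frown z\in D$ and $t_n{}^\frown1^\frown z\in D'$. $\square$

**Proof of claim 11:** We move the coloring along the three homomorphisms, using games, then category, then cones.

*From $T(H)$ to $F(H)$.* Regard the elements of $\Gamma$ as reduced words, and let $W_i$ be the set of words beginning with $\gamma_i$. Let $p$ be a vertex of $F(H)$ over a non-isolated vertex of $H^*$, and let $i<3$. In the game $\mathcal G(p,i)$ the players build a vertex $h$ of $T(H)$ with $h(1)=p$. In round $m\ge1$, player I defines $h$ on the words of length $m$ in $W_i$, and then player II defines $h$ on the other words of length $m$. Both must respect the condition in definition 8(d). Player II wins iff $f(h)=i$.

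Legal moves always exist by claim 10(b). A move is specified by the levels of finitely many edges, so this is a game on $\omega$, and it is determined.

For each $p$, player II wins $\mathcal G(p,i)$ for some $i$. Otherwise, take winning strategies for I in all three games, and let the $i$th strategy define $h$ on $W_i$. This is possible because in round $m$ each strategy needs only the values of $h$ on shorter words. The resulting $h$ satisfies $f(h)\ne i$ for all $i<3$, a contradiction. Let $f_2(p)$ be the least $i$ such that II wins $\mathcal G(p,i)$. We claim:

$(*)$ No edge with label $i$ joins vertices $p,p'$ with $f_2(p)=f_2(p')=i$.

Otherwise, let II follow winning strategies in $\mathcal G(p,i)$ and $\mathcal G(p',i)$, producing $h$ and $h'$. Let I play in the two games by the rules
$$h(\gamma_iw)=h'(w),\qquad h'(\gamma_iw)=h(w)\qquad(w\notin W_i).$$
In round $1$ these moves are legal because of the given edge. In round $m>1$ they copy the legal moves of II from round $m-1$ of the other game. In the end $h'=\gamma_i\cdot h$ and $f(h)=f(h')=i$, which is impossible.

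*From $F(H)$ to $H^*$.* For a non-isolated vertex $u$ of $H^*$, let $f_1(u)$ be the least $i$ such that $\{y\in Y:f_2(u,y)=i\}$ is nonmeager. For isolated $u$ let $f_1(u)=0$. The sets involved are projective in $f$, so they have the Baire property. By claim 10(c) and $(*)$, $f_1$ is a coloring of $H^*$.

*From $H^*$ to $H$.* For a Turing degree $d$ which computes $v\in V$, let
$$f^d(v)=\min\{f_1(v,x):x\in d\}.$$
Suppose that $d$ computes two adjacent vertices $v,v'$. Then $(v,x)$ is adjacent to $(v',x')$ for all $x,x'\in d$, so $f^d(v)\ne f^d(v')$. For each $v$, the map $d\mapsto f^d(v)$ has a constant value $f_0(v)$ on a cone. As any two cones meet, $f_0$ is a coloring of $H$. $\square$

**Proof of claim 12:** We first pass to clauses with three literals. For $c\in C$ add new variables $p(c,n)$ $(n<\omega)$ and $q(c,y)$ $(y\in2^\omega)$. Replace $c$ by the following conditions, for all $n$ and $y$:

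1. $p(c,0)$ is true.
2. If $p(c,n)$ is true, then the literal $c(n)$ is true or $p(c,n+1)$ is true.
3. If $p(c,n)$ is true, then $q(c,y)$ and $q(c,\pi_n(y))$ have different values.

Each condition is expressed by one or two clauses with three literals, allowing repetitions.

Suppose that $a$ solves $C$, and let $m$ be least such that $c(m)$ is true under $a$. Make $p(c,n)$ true iff $n\le m$, and give $q(c,y)$ the value $y(0)+\dots+y(m)$ modulo $2$. Then (1)–(3) hold.

Conversely, suppose that an assignment satisfies (1)–(3) and makes every literal of $c$ false. Then all the $p(c,n)$ are true, so the values of the $q(c,y)$ form a $2$-coloring of $Q$. Its color classes are maximal independent sets, so by claim 2 they lack the Baire property. Hence an assignment $a'$ that satisfies (1)–(3) restricts to a solution of $C$, provided $Det(a')$ holds.

Now apply the usual reduction to $3$-coloring. The graph $K_C$ contains a triangle $\mathbf0,\mathbf1,\mathbf2$ and a vertex for each literal, old or new. Each literal is adjacent to its opposite and to $\mathbf2$. For each new clause $(\ell_0,\ell_1,\ell_2)$ there are six further vertices $u_j,w_j$ $(j<3)$. The $w_j$ form a triangle, and $u_j$ is adjacent to $\ell_j$, $\mathbf1$ and $w_j$.

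In any $3$-coloring we may assume that $\mathbf i$ has color $i$. The literals of color $1$ then form an assignment. If $\ell_0,\ell_1,\ell_2$ all had color $0$, all the $u_j$ would have color $2$, and the triangle of the $w_j$ could not be colored. So the assignment satisfies (1)–(3).

Conversely, given such an assignment, color the literals by their truth values. For each new clause let $j$ be least such that $\ell_j$ is true. Give $u_j$ color $0$ and $w_j$ color $2$. Give the other two $u$'s color $2$, and the other two $w$'s the colors $0$ and $1$ in order. This is a coloring. $\square$

**Proof of theorem 9:** Let $T_C=T(K_C)$. A coloring of $K_C$ pulls back to a coloring of $T_C$, so the assertions about $T_C$ follow from claims 10–12.

Let $H_C$ be the graph whose vertices are the literals and the clauses of $C$. Opposite literals are adjacent, every clause is adjacent to its literals, and every clause carries a loop. Let $F_C=F(H_C)$. Observe that a literal computes its opposite, and a clause computes each of its literals.

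a. Given a solution, let $I$ be the set of vertices of $F_C$ lying over true literals. It is independent, because the true literals are independent in $H_C$. Consider a vertex $((v,x),y)\notin I$. Then $v$ is a false literal or a clause, so it is adjacent to a true literal $\ell\le_Tv$. Hence $(\ell,x)$ is a neighbor of $(v,x)$ in $H_C^*$. By claim 10(b), our vertex has a neighbor in $I$.

b. Let $Z$ be a maximal independent set of $F_C$ and assume $Det(Z)$. Call a vertex $u$ of $H_C^*$ *large* if $Z_u=\{y:(u,y)\in Z\}$ is nonmeager. By claim 10(c), no two large vertices are adjacent and no large vertex has a loop. In particular, $(c,x)$ is never large when $c$ is a clause.

Every $u$ is large or has a large neighbor. Otherwise, the union of $Z_u$ and the countably many sets $Z_{u'}$, for $u'$ adjacent to $u$, is meager. So is its closure under finite changes. For $y\in Y$ outside this closure, $(u,y)$ is not in $Z$ and has no neighbor in $Z$, contradicting maximality.

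For a Turing degree $d$, let $L_d$ be the set of literals $\ell$ such that $(\ell,x)$ is a large vertex for some $x\in d$. By the last two paragraphs, $L_d$ contains no two opposite literals, and it contains a literal of each clause computed by $d$.

Let $L$ be the set of literals that belong to $L_d$ for a cone of $d$. It contains no two opposite literals. Suppose that a clause $c$ has no literal in $L$. Then for each $n$ there is a cone of $d$ on which $c(n)\notin L_d$. A degree which lies in all these cones and computes $c$ gives a contradiction. So we obtain a solution by putting $a(\xi)=1$ iff $(\xi,1)\in L$.

c. All the graphs were defined from $C$ using only recursive codings and quantifiers over integers. The formulas defining the solutions did not depend on $C$ or $Z$. $\square$

## Determinacy and colorings

We need the following result. See [MNV] for a similar application.

**Theorem [KW]:** If $AD$ fails in $L(\mathbb R)$, then in $L(\mathbb R)$ there is a nondetermined set such that both it and its complement admit scales.

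This is often quoted with the weaker conclusion that the set is Suslin, so we recall why the proof gives both scales. Work in $L(\mathbb R)$, and let $\beta$ be least such that $J_{\beta+1}(\mathbb R)$ contains a nondetermined set. Then $\beta$ ends a $\Sigma_1$-gap $[\alpha,\beta]$. If the gap is strong, or if $\alpha=\beta$ and $J_\beta(\mathbb R)$ is admissible, then the transfer theorem of [KW] extends determinacy from $J_\alpha(\mathbb R)$ to $J_{\beta+1}(\mathbb R)$. So these cases do not occur.

In the remaining cases, [St] provides a pointclass $\Lambda_0=\mathbf\Sigma_n(J_\beta(\mathbb R))$ with the scale property such that the classes $\Lambda_{k+1}=\exists^{\mathbb R}\forall^{\mathbb R}\Lambda_k$ exhaust the sets of reals in $J_{\beta+1}(\mathbb R)$. (At the projective level, take $\Lambda_0=\mathbf\Sigma^1_2$.) Let $k$ be least such that some nondetermined set lies in $\Lambda_k$ together with its complement. By the second periodicity theorem [Mo, 6C], $\Lambda_k$ has the scale property.

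**Theorem 13:** There are hyperfinite Borel forests $F$ and $T$, with $T$ $3$-regular, such that:

a. $PD$ holds iff $F$ has no projective maximal independent set, iff $T$ has no projective $3$-coloring.

b. In $L(\mathbb R)$: $AD$ holds iff $\psi(F)$ holds, iff $T$ has no $3$-coloring.

c. The equivalences of (b) also hold in any model in which every relation on the reals can be uniformized.

**Proof:** We define a countable-clause system $C$. Its variables are the pairs $(\rho,n)$, where $n<\omega$ and $\rho$ is a strategy for one of the two players in games on $\{0,1\}$. An assignment $a$ determines reals $y_\rho$ by $y_\rho(n)=a(\rho,n)$. Let $P(\rho)$ be the play in which $\rho$ is used against the sequence of moves $y_\rho$.

Given strategies $\sigma$ for I and $\tau$ for II, let $z$ be the unique play that follows both. Put in $C$ the clause with the literals
$$\big((\sigma,n),\,1-z(2n+1)\big)\quad\text{and}\quad\big((\tau,n),\,1-z(2n)\big)\qquad(n<\omega).$$
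The clause depends continuously on $(\sigma,\tau)$, so $C$ is compact. The clause fails iff $P(\sigma)=z=P(\tau)$, which happens iff $P(\sigma)=P(\tau)$. Two facts follow.

1. If $a$ is a solution, then $A=\{P(\tau):\tau\text{ is a strategy for II}\}$ is a nondetermined payoff set for I, and it is projective in $a$. Indeed, each $\tau$ loses the play $P(\tau)\in A$, and each $\sigma$ loses the play $P(\sigma)\notin A$.
2. Suppose that $A$ is nondetermined, and that $\rho\mapsto y_\rho$ uniformizes the relation "the moves $y$ defeat $\rho$ in the game $A$". Then this function gives a solution, since $P(\sigma)\notin A$ and $P(\tau)\in A$ for all $\sigma,\tau$.

Let $F=F_C$ and $T=T_C$. By (1) and theorem 9(b), $Det(Z)$ fails whenever $Z$ is a maximal independent set of $F$ or a $3$-coloring of $T$. So in each of (a), (b) and (c), the determinacy hypothesis implies the other two statements. For the converses, by theorem 9(a) it suffices to find a solution of $C$ of the appropriate kind when determinacy fails.

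a. Let $n\ge1$ be least such that some $\mathbf\Delta^1_{2n}$ set $A$ is nondetermined. Then $\mathbf\Sigma^1_{2n}$ has the uniformization property. For $n=1$ this is the Novikov–Kondo theorem, and for $n>1$ it follows from $\mathbf\Delta^1_{2n-2}$ determinacy [Mo, 6C]. By (2) there is a projective solution.

b. Work in $L(\mathbb R)$, which satisfies $DC$. By the theorem quoted above, there is a nondetermined $A$ such that $A$ and its complement are projections of trees on $2\times\lambda$, for some ordinal $\lambda$. For each $\rho$, the plays that follow $\rho$ and are lost by it form the projection of a subtree of one of these two trees. The leftmost branch of this subtree determines $y_\rho$. Now apply (2).

c. This is immediate from (2). $\square$

By Woodin's theorem (see [KoW]), $ZF+AD$ is equiconsistent with $ZFC+$"There are infinitely many Woodin cardinals". Also, $AD$ implies that $L(\mathbb R)\models AD+DC$ [Ke]. So $ZF+DC+\psi(F)$ and $ZF+DC+$"$T$ is not $3$-colorable" both have exactly this strength. In Solovay's model over $L$, where $PD$ fails, $T$ has a projective $3$-coloring.

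The next theorem shows that the complexity of the solutions is not bounded in the projective hierarchy, and that under $AD+V=L(\mathbb R)$ no projective criterion decides their existence.

**Theorem 14:** a. Assume $PD$. For every $n\ge 1$ there is a hyperfinite $3$-regular Borel forest with a projective $3$-coloring but no $\mathbf\Sigma^1_n$ one. There is also a hyperfinite Borel forest with a projective maximal independent set but no $\mathbf\Sigma^1_n$ one.

b. Assume $AD+V=L(\mathbb R)$. For every $\mathbf\Sigma^2_1$ set $B\subseteq2^\omega$ there are Borel families $(F_r)_{r\in2^\omega}$ and $(T_r)_{r\in2^\omega}$ of hyperfinite forests, with $T_r$ $3$-regular, such that $r\in B$ iff $F_r$ has a maximal independent set, iff $T_r$ is $3$-colorable.

**Proof:** We turn the system $S_\chi$ of claim 5 into a countable-clause system $C_\chi$. Only the clauses of type (6) are infinite. For each subformula $\eta=\exists x_i\,\eta'$ and each $\bar x$, add variables $[\eta,\bar x,m]$ $(m<\omega)$, whose values spell out a real $w(\eta,\bar x)$. Replace the clause of type (6) by the clauses
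$$\{-[\eta,\bar x],\ +[\eta',\bar x(i/y)]\}\ \cup\ \{([\eta,\bar x,m],\,1-y(m)):m<\omega\}\qquad(y\in2^\omega).$$
Together they say that if $[\eta,\bar x]$ is true, then so is $[\eta',\bar x(i/w(\eta,\bar x))]$. The resulting set of sequences of literals is $\sigma$-compact, hence Borel. If $\chi$ has a real parameter $r$, we treat "$x=r$" as one more closed relation, and we get a Borel family of systems indexed by $r$.

Every solution of $C_\chi$ restricts to a solution of $S_\chi$. Conversely, if $\chi(A)$ holds and the relations defined by the subformulas of $\chi$ can be uniformized, then $C_\chi$ has a solution. It is projective in $A$ and the uniformizing functions.

a. By theorem 9(c) there is $k$, independent of the system, such that a $\mathbf\Sigma^1_n$ object $Z$ in theorem 9(b) yields a $\mathbf\Sigma^1_{n+k}$ solution. Let $U$ be a lightface projective set which is not $\mathbf\Sigma^1_{n+k}$, and let $\chi(A)$ say that $A=U$. By projective uniformization, $C_\chi$ has a projective solution. Every solution $a$ satisfies $U=\{y:a([y])=1\}$, so no solution is $\mathbf\Sigma^1_{n+k}$. Thus $T_{C_\chi}$ and $F_{C_\chi}$ are as required.

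b. Write $B=\{r:\exists A\,\chi(A,r)\}$ and let $C_r$ be the system for $\chi(\cdot,r)$. Under our assumptions, every true $\mathbf\Sigma^2_1$ statement has a $\mathbf\Delta^2_1$ witness (Solovay's basis theorem), and every $\mathbf\Delta^2_1$ relation can be uniformized [MS]. Relations projective in a $\mathbf\Delta^2_1$ set are $\mathbf\Delta^2_1$. Hence $r\in B$ iff $C_r$ has a solution, and theorem 9 applies. $\square$

Finally, we show that theorem 3(b) has no locally countable version. In particular, theorem 13(c) needs some hypothesis beyond $ZF+DC$.

**Theorem 15:** Assume $ZF+DC+AD$, and let $\mathbb P$ be the forcing of countable partial functions from $2^\omega$ to $2$. The $\mathbb P$-extension satisfies $ZF+DC+\neg AD$. It preserves $\psi(G)$ for every locally countable Borel graph $G$, and it preserves the non-$3$-colorability of every Borel graph.

Consequently, if $G$ is locally countable and $ZF+DC+\psi(G)$ is consistent, then this theory does not prove $AD$.

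For $p\in\mathbb P$ and a countable set of reals $N$, let $p_N$ be the extension of $p$ by the value $0$ on $N\setminus\operatorname{dom}p$. The theorem reduces to the following claim.

**Claim 16:** For every $p\in\mathbb P$ and every statement $\varphi$ of the forcing language, some $p_N$ decides $\varphi$.

**Proof of claim 16:** Suppose not. Regard a real $r$ as a pair of sequences of reals $(x_n^r)_{n<\omega}$ and $(y_n^r)_{n<\omega}$, and let
$$q_r=p\cup\{(x_n^r,1):n<\omega\}\cup\{(y_n^r,0):n<\omega\}.$$
Let $D_0$ be the set of $r$ such that $q_r$ is a condition forcing $\varphi$. Define $D_1$ in the same way for $\neg\varphi$. For every countable $N$, each $D_j$ has a member $r$ with $x_n^r\notin N$ for all $n$. To find one, extend $p_N$ to a condition $q$ which forces the relevant statement and takes both values outside $\operatorname{dom}p$, and enumerate $q\setminus p$.

Fix $j<2$ and a sequence $(n_k)_{k<\omega}$ listing every integer infinitely often. Consider the following variant of the perfect set game. In round $k$, player I offers two finite binary sequences which properly extend the sequence chosen so far, and which assign different values to some bit of $x^r_{n_k}$. Player II chooses one of them. Player I wins iff the union $r$ of the chosen sequences is in $D_j$.

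Suppose that II has a winning strategy. Consider a position that follows it, at the start of round $k$. Say that this position *rejects* $r$ if the sequence chosen so far is an initial segment of $r$, but no offer makes the strategy choose an initial segment of $r$. Every $r\in D_j$ is rejected by some position, since otherwise I could produce $r$ against the strategy. Two reals rejected by the same position have the same $x_{n_k}$, since otherwise I could offer long initial segments of both. There are only countably many positions. So some countable $N$ meets $\{x_n^r:n<\omega\}$ for every $r\in D_j$, contrary to the first paragraph.

Thus I has a winning strategy. It gives a continuous map $e_j:2^\omega\to D_j$ sending the choices of II to the outcome. By the rules of the game, for each $n$ the map $t\mapsto x_n^{e_j(t)}$ is not constant on any nonempty open set. Hence the closed sets
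$$\{(t_0,t_1):x_n^{e_j(t_j)}=y_m^{e_{1-j}(t_{1-j})}\}\qquad(j<2,\ n,m<\omega)$$
have empty interior. Choose $(t_0,t_1)$ outside all of them. Then $q_{e_0(t_0)}$ and $q_{e_1(t_1)}$ are compatible, although they force contradictory statements. $\square$

**Proof of theorem 15:** The forcing is $\sigma$-closed, so by $DC$ it adds no reals and preserves $DC$. The generic function takes both values on every perfect set. So there is a Bernstein set in the extension, and $AD$ fails there.

Suppose that $G$ is locally countable and $p$ forces that $\dot I$ is a maximal independent set of $G$. In the ground model let
$$I=\{v:\ p_N\Vdash v\in\dot I\text{ for some countable }N\}.$$
The conditions $p_N$ are pairwise compatible, so $I$ is independent. Given a vertex $v$, claim 16 and countable choice give a single $N$ such that $p_N$ decides membership in $\dot I$ for $v$ and for all its neighbors. It must force one of them into $\dot I$. So $I$ is maximal.

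Likewise, if $p$ forces that $\dot f$ is a $3$-coloring of a Borel graph, then the values of $\dot f$ decided by the conditions $p_N$ form a $3$-coloring in the ground model.

For the last assertion, a model of $ZF+DC+\psi(G)$ either fails $AD$ already, or has an extension as above. $\square$

## Open problems

By theorem 3, the statements $\psi(G)$ are closed under $\Pi^2_1$ strengthening. A positive answer to the following would describe them exactly over $ZF+DC$ alone, as the $\Pi^2_1$ sentences that imply one fixed sentence.

**Problem 1:** Is there a Borel graph $U$ such that, provably in $ZF+DC$, if $U$ has a maximal independent set then so does every Borel graph?

Theorem 13 separates three colors from four.

**Problem 2:** Is there a Borel graph which, in $L(\mathbb R)$, is $3$-colorable if $AD$ fails and has infinite chromatic number if $AD$ holds? Can it be an induced subgraph of the shift graph on $[\omega]^\omega$?

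Problem 3 of [HwSh:1093] asks for broad sufficient conditions that explain the behaviour of MAD and MED families. We have not solved it. By theorem 3 and corollary 6, such conditions cannot be inherited by compact induced subgraphs. Homogeneity is a natural alternative.

**Problem 3:** Can $\psi(G)$ be equivalent to $AD$ for a translation invariant Borel graph $G$ on a Polish group?
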